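\documentclass[11pt]{article}
\title{Iterated Mazur Satellites and a Filtration of the Knot Concordance Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\CFK}{\mathrm{CFK}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
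We show that the image of a winding number one satellite operator need not generate the smooth concordance group $\cC$. For the Mazur pattern $Q$, with any number of twists, every quotient $\gen{Q^n(\cC)}/\gen{Q^{n+1}(\cC)}$ has a direct summand isomorphic to $\Z^\infty$, and $\epsilon$ vanishes on the intersection of the subgroups $\gen{Q^n(\cC)}$. For the untwisted pattern there are such summands among topologically slice knots as well. The proofs use a substitution rule, obtained from immersed curves, that computes the standard complex of a twisted Mazur satellite from that of its companion.
\end{abstract}

\section{Introduction}

In this paper, we study the subgroups of the smooth concordance group $\cC$ generated by iterated satellite knots. A pattern $P\subset S^1\times D^2$ induces a map $P\colon\cC\to\cC$, which is usually not a homomorphism. The subgroups generated by the images of its iterates form the \emph{$P$-filtration}
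$$\cC\supseteq\gen{P(\cC)}\supseteq\gen{P^2(\cC)}\supseteq\cdots.$$

In \cite{HPC}, Hedden and Pinz\'on-Caicedo asked, for patterns of winding number zero, whether the graded groups of this filtration have infinite rank. In \cite{CK}, Cha and Kim proved that they do when the axis has non-trivial Blanchfield self-pairing, and they used signatures to treat winding numbers of absolute value at least two.

Winding number $\pm1$ behaves differently. Some of these operators, such as connected sum with a fixed knot, are bijective, and Davis showed that all of them are bijective modulo any term of the solvable filtration \cite{Davis}. In \cite{Levine}, Levine found the first one that is not surjective on $\cC$. This is the Mazur pattern $Q$, for which $\epsilon(Q(K))\neq-1$ for every $K$. He also showed that the \emph{sets} $Q^n(\cC)$ strictly decrease. In \cite{Bodish}, Bodish extended the obstruction to twisted and generalized Mazur patterns. Since mirroring changes the sign of $\epsilon$, the obstruction says nothing about the subgroup generated by the image. To our knowledge, it has remained open whether the $P$-filtration of any pattern of winding number $\pm1$ has even one non-zero graded group.

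In this work, we show that for the $t$-twisted Mazur pattern $Q_t$ every graded group has infinite rank. Our starting point is the method of \cite{Bodish}. There the twisting is absorbed into the slope of the companion's immersed curve, and $\tau$ and $\epsilon$ of the satellite are read from a small piece of the pairing diagram of Chen and Hanselman \cite{CH}. We carry this local analysis along the whole essential component of the curve, and obtain the entire standard complex of $Q_t(K)$ in the sense of Dai, Hom, Stoffregen and Truong \cite{DHST}. We then construct concordance homomorphisms that vanish on all $n$-fold Mazur satellites.

Knot Floer complexes of Mazur satellites have been computed before. Chen used the iterated satellites of one particular companion to produce a $\Z^\infty$ summand of the group of topologically slice knots \cite{ChenMazur}, and both \cite{CH} and \cite{CZZ} give algorithms that can be run on any given companion. For our purposes we need a closed formula that can be iterated for all companions at once.

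\subsection{Statement of Results}

Throughout, $t\in\Z$ is arbitrary and $Q=Q_0$. In the notation of \cite{Bodish}, $Q_t$ is $Q^{0,1}_t$. We write $Q_t^n$ for the $n$-th iterate.

\begin{theorem}\label{main}
For every $n\geq0$, the group $\gen{Q_t^n(\cC)}/\gen{Q_t^{n+1}(\cC)}$ has a direct summand isomorphic to $\Z^\infty$. A basis for such a summand is
$$\{T_{2l+3,\,3l+4}\}_{l\geq1}\quad\text{if } n=0,\qquad\qquad\{Q_t^n(-T_{N+1,\,N+2})\}_{N\geq2}\quad\text{if } n\geq1.$$
\end{theorem}

The homomorphisms used in the proof do not depend on $t$, so we also obtain

\begin{corollary}\label{T57}
No non-zero multiple of $T_{5,7}$ is concordant to a connected sum of twisted Mazur satellites and their mirror images.
\end{corollary}

Let $\cT\subset\cC$ be the subgroup of topologically slice knots. Since $Q$ takes the unknot to the unknot, $Q(\cT)\subset\cT$.

\begin{theorem}\label{topslice}
For every $n\geq0$, the group $\gen{Q^n(\cT)}/\gen{Q^{n+1}(\cT)}$ has a direct summand isomorphic to $\Z^\infty$.
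\end{theorem}

We next show that a knot with $\epsilon\neq0$ lies in only finitely many terms of the filtration.

\begin{theorem}\label{intersection}
If $K\in\gen{Q_t^n(\cC)}$ and $\epsilon(K)\neq0$, then $n\leq 2g(K)+1$. In particular, $\epsilon$ vanishes on $\bigcap_n\gen{Q_t^n(\cC)}$.
\end{theorem}

Our invariants are invariants of rational homology concordance, so these results also hold in the $\Z$- and $\mathbb{Q}$-homology concordance groups. On the first of these $Q$ is injective \cite{CDR}. Each term of its $Q$-filtration therefore contains a copy of the whole group as a subset, while the terms shrink into $\{\epsilon=0\}$. This is evidence for the fractal structure conjectured in \cite{CHL}.

Recall that the standard complex of $K$ is encoded by a \emph{word} $\ba(K)=(a_1,\dots,a_m)$ of non-zero integers, with $m$ even (see Section \ref{standard}). Extend it by two infinite letters,
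\begin{equation}\label{ends}
(a_0,a_{m+1})=\begin{cases}(+\infty,-\infty)& t<2\tau(K)\\(-\infty,+\infty)& t\geq2\tau(K)\,.\end{cases}
\end{equation}
For $0\leq i\leq m$, the \emph{corner} $x_i$ sits between $a_i$ and $a_{i+1}$. We think of a positive letter as an arrow pointing left, and of a negative letter as an arrow pointing right. Thus $x_i$ is a \emph{source} if $a_i>0>a_{i+1}$, a \emph{sink} if $a_i<0<a_{i+1}$, and a \emph{turn} otherwise. A source is \emph{short} if one of its two letters equals $\pm1$ and points into a turn. The \emph{length} of a letter is its absolute value.

\begin{theorem}\label{rule}
For any knot $K$, the word $\ba(Q_t(K))$ is obtained from $(a_0,\dots,a_{m+1})$ as follows.
\begin{enumerate}
\item At each sink, increase the lengths of both adjacent letters by one.
\item At each source and each turn, insert the pair $1,-1$.
\item For each short source, choose one of its letters $\pm1$ that points into a turn. Delete this letter, the pair inserted at the source, and the nearer of the two letters inserted at the turn.
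\item Discard the two infinite letters.
\end{enumerate}
\end{theorem}

If there are two choices in step 3, they give the same word. For example, $\ba(T_{2,3})=(1,-1)$ gives $\ba(Q^n(T_{2,3}))=(1,-n,n,-1)$ for $n\geq1$, and $\ba(-T_{2,3})=(-1,1)$ gives $\ba(Q(-T_{2,3}))=(1,-1,-2,2,1,-1)$.

\section{Background}

In this section we fix conventions for standard complexes and immersed curves, and describe the pairing diagram of the Mazur pattern. We work over $\F=\Z/2$ and put $\cR=\F[U,V]/(UV)$.

\subsection{Standard Complexes}\label{standard}

A \emph{knot-like complex} is a finitely generated, free, bigraded complex $C$ over $\cR$ such that $H_*(C/U)$ has rank one over $\F[V]$ and $H_*(C/V)$ has rank one over $\F[U]$. The gradings are normalized by these two towers as in \cite{DHST}. No symmetry between $U$ and $V$ is required. A \emph{local map} is a homogeneous chain map inducing an isomorphism on $H_*(C/U)$ modulo torsion. Two complexes are \emph{locally equivalent} if there are local maps in both directions.

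For a word $\ba=(a_1,\dots,a_m)$ with $m$ even, the standard complex $C(\ba)$ has basis $x_0,\dots,x_m$. Its differential has one arrow between $x_{i-1}$ and $x_i$ for each $i$, which points to $x_{i-1}$ if $a_i>0$ and to $x_i$ if $a_i<0$. For $i$ odd the arrow has weight $U^{|a_i|}$, and we call the letter \emph{horizontal}. For $i$ even it has weight $V^{|a_i|}$, and we call the letter \emph{vertical}.

\begin{theorem}[{\cite[Sections 6 and 7]{DHST}}]\label{DHSTthm}
Every knot-like complex is homotopy equivalent to $C(\ba)\oplus A$ for a unique word $\ba$ and some complex $A$. Two knot-like complexes have the same word if and only if they are locally equivalent. Tensor product makes the set $\fC$ of words an abelian group, in which the empty word is zero and inversion changes all signs. For each $j\geq1$, the function
$$\varphi_j(\ba)=\#\{i\text{ odd}:a_i=j\}-\#\{i\text{ odd}:a_i=-j\}$$
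is a homomorphism $\fC\to\Z$.
\end{theorem}

We write $\ba(K)$ for the word of $\CFK_\cR(K)$. The map $K\mapsto\ba(K)$ is a homomorphism $\cC\to\fC$, and $\epsilon(K)$ is the sign of $a_1$, or zero if the word is empty \cite{DHST}. Since $\epsilon$ vanishes on knots that are slice in a rational homology ball \cite{Levine}, the word is an invariant of rational homology concordance.

If $K$ is an L-space knot, write $\Delta_K(x)/(1-x)=\sum_{s\in S}x^s$, with $\min S=0$. By \cite{OS}, the word $\ba(K)$ lists the sizes of the successive finite blocks of consecutive integers in $S$ and in $\Z_{\geq0}\setminus S$, with signs $+$ and $-$ respectively.

We need one constraint that comes from the lift of $\CFK_\cR(K)$ to $\F[U,V]$. Constraints of this kind go back to Hom \cite{Hom}; see also \cite{Popovic}.

\begin{lemma}\label{unit}
Every letter $\pm1$ of $\ba(K)$ has a neighbor in $\ba(K)$ of the opposite sign. In particular, it does not join two turns, whatever the signs of $a_0$ and $a_{m+1}$.
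\end{lemma}

\begin{proof}
We treat a vertical letter, given by an arrow from $y$ to $y'$ of weight $V$. The horizontal case is the same. Take a reduced model for the knot Floer complex over $\F[U,V]$, with a basis in which its reduction modulo $UV$ is $C(\ba)\oplus A$. Write its differential as $\partial_0+V\partial_1+\cdots$, where the $\partial_i$ are matrices over $\F[U]$. Then $\partial_1$ commutes with $\partial_0$. Composing with inclusion and projection, we get a chain map $\Psi$ from $C(\ba)/V$ to itself with $\Psi(y)\equiv y'$ modulo $U$.

Suppose that the letter has no neighbor of the opposite sign. Then no horizontal arrow leaves $y$, and none enters $y'$. So $y$ is a cycle in $C(\ba)/V$. Hence $\Psi(y)$ is a cycle, and no horizontal arrow leaves $y'$ either. Thus $y'=x_m$, and the class of $\Psi(y)$ is not torsion. But $y\neq x_m$, so a horizontal arrow enters $y$ and the class of $y$ is torsion. This is a contradiction.
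\end{proof}

\subsection{Immersed Curves for $t$-Framed Knot Complements}\label{curves}

Fix a small $\eta>0$. For $i\in\Z$ and $j\in\Z+\frac12$, place basepoints $z$ at $(i-\eta,j)$ and $w$ at $(i+\eta,j)$, and join them by a segment $\delta$. We call $i$ the \emph{column} and $j$ the \emph{row}. Within a fixed row, a subscript indicates the column.

The complex $\CFK_\cR(K)$ is encoded by an immersed multicurve in the torus $\R^2/\Z^2$ that avoids $\delta$, and the essential component encodes $\ba(K)$ \cite{HRW,HW}. For the $t$-framed complement, the essential component lifts to the following curve $\alpha\subset\R^2$; compare \cite[Section 2.1]{Bodish}. It crosses column $0$ horizontally once for each $x_i$, at height equal to the Alexander grading of $x_i$. The crossings $x_{i-1}$ and $x_i$ are joined by a vertical segment $\rho_i$ of length $|a_i|$, which we call a \emph{run}. This run lies in the \emph{right lane} $\{\frac12\}\times\R$ if $i$ is odd, and in the \emph{left lane} $\{-\frac12\}\times\R$ if $i$ is even. The picture is repeated in the other columns under translation by $(1,-t)$, and overlapping runs are pushed slightly apart.

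The crossings $x_0$ and $x_m$ have heights $\tau(K)$ and $-\tau(K)$. They are joined to the neighboring columns by \emph{unstable runs} $\rho_0$ in the left lane and $\rho_{m+1}$ in the right lane, each of length $|2\tau(K)-t|$.

Orient $\rho_0,\dots,\rho_{m+1}$ upward in the right lane and downward in the left lane. These are the directions of the arrows of $C(\ba)$. The unstable runs leave column $0$ if $t<2\tau(K)$ and enter it if $t>2\tau(K)$. When $t=2\tau(K)$ they have length zero, and we regard them as entering. This agrees with \eqref{ends}.

A bigon goes \emph{from $x$ to $y$} if it lies on our left as we travel along $\alpha$ from $x$ to $y$. With this convention, pairing $\alpha$ with the line $\{0\}\times\R$, which represents the core pattern, gives back $C(\ba)$.

\subsection{The Curve $\beta$}\label{beta}

Let $\beta\subset\R^2$ be the union of the vertical translates of the arc in Figure \ref{betafig}. In each row it passes
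\begin{quote}
down through $\delta_{-1}$, under $w_{-1}$ and $z_0$, up through $\delta_0$, over $z_0$, under $w_{-1}$, up through $\delta_{-1}$, over $w_{-1}$ and $z_0$, down through $\delta_0$, under $w_0$ and $z_1$, up through $\delta_1$, over $z_1$, under $w_0$, up through $\delta_0$, over $w_0$ and $z_1$, and down through $\delta_1$.
\end{quote}
It then returns to column $-1$ along a \emph{diagonal} of small positive slope, which crosses column $0$ at an integer height, and enters the next row down. Rotation by $\pi$ about the origin preserves $\beta$ and exchanges $z$ with $w$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[red,dashed] (-2,-2.5)--(-2,1.6);
\draw[red,dashed] (2,-2.5)--(2,1.6);
\foreach \c in {-4,0,4}{
  \draw[gray] (\c-0.9,0)--(\c+0.9,0);
  \fill (\c-0.9,0) circle (1.5pt);
  \fill (\c+0.9,0) circle (1.5pt);}
\node[font=\scriptsize] at (-4.9,0.22) {$z_{-1}$};
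\node[font=\scriptsize] at (-2.9,0.2) {$w_{-1}$};
\node[font=\scriptsize] at (-1.15,0.05) {$z_0$};
\node[font=\scriptsize] at (1.18,-0.03) {$w_0$};
\node[font=\scriptsize] at (2.95,-0.2) {$z_1$};
\node[font=\scriptsize] at (4.9,-0.22) {$w_1$};
\draw[blue,thick] (-3.8,1.5)--(-3.8,0)
 arc (180:360:1.6 and 1) arc (0:180:0.45 and 0.35)
 arc (360:180:1.05 and 0.45) arc (180:0:1.8 and 1)
 arc (180:360:1.8 and 1) arc (0:180:1.05 and 0.45)
 arc (360:180:0.45 and 0.35) arc (180:0:1.6 and 1)
 --(3.8,-1.5)--(-3.8,-2.1)--(-3.8,-2.5);
\foreach \x/\y/\n in {2/0.99/q,2/0.38/s,-2/0.99/p}{
  \draw[fill=white] (\x,\y) circle (1.8pt);
  \node[font=\scriptsize] at (\x-0.17,\y+0.17) {$\n$};}
\foreach \x/\y/\n in {2/-0.99/p,2/-1.64/d,-2/-0.38/s,-2/-0.99/q,-2/-1.96/d}{
  \draw[fill=white] (\x,\y) circle (1.8pt);
  \node[font=\scriptsize] at (\x+0.17,\y-0.19) {$\n$};}
\end{tikzpicture}
\caption{One period of $\beta$, and its intersections with the two lanes (dashed).}\label{betafig}
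\end{figure}

The curve $\beta$ projects to a simple closed curve in the torus, and so defines a $(1,1)$-pattern. This is the Mazur pattern. Indeed, the projection meets the horizontal circle at height $0$ once, so the pattern and its axis form a two-bridge link \cite[Section 5]{Chen}. The projection meets $\delta$ minimally in seven points, with algebraic count $\pm1$, so this link has determinant $14$ and linking number $\pm1$. Up to mirroring, the Mazur link $\mathfrak b(14,5)$ is the only such two-bridge link. The computation below gives $\epsilon\neq-1$ for every satellite, so the chirality is that of \cite{Levine}. Orientations do not affect the knot Floer complex.

\begin{theorem}[{\cite[Theorems 1.1 and 6.1]{CH}}]\label{pairing}
For a $(1,1)$-pattern, $\CFK_\cR$ of the satellite is homotopy equivalent to the complex generated by the intersections of the companion's multicurve with the $\beta$ curve of the pattern. The differential counts immersed bigons that do not cover both basepoints, and the two variables record the multiplicities at the two basepoints.
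\end{theorem}

No bigon joins different components of the multicurve. Hence $\alpha\cap\beta$ spans a direct summand of a model for $\CFK_\cR(Q_t(K))$. Since the knot Floer complex is symmetric in $U$ and $V$, we may let $U$ count $z$ and $V$ count $w$ in this diagram.

\section{Standard Complexes of Twisted Mazur Satellites}

In this section we prove Theorem \ref{rule}. We first find all the bigons on the runs $\rho_0,\dots,\rho_{m+1}$, and then simplify the resulting complex.

Let $\rho$ be one of these runs, of length $\ell\geq1$. In the $i$-th row that it passes, $\rho$ meets $\beta$ in points $p_i,s_i,q_i$, in this order. Between the $i$-th row and the next it meets a diagonal in a point $d_i$.

At a corner we pull $\alpha$ tight against the diagonal. At a source or a sink, $\alpha$ passes from one side of the diagonal to the other, so one intersection point remains. We call it $d_0$ of both runs at a source, and $d_\ell$ of both runs at a sink. At a turn no point remains. At its far end, an unstable run has a point $d_0$ if it starts there, and no point $d_\ell$ if it ends there. Missing points are set equal to zero. Finally, put
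$$(X,Y)=(U,V)\ \text{ in the right lane},\qquad (X,Y)=(V,U)\ \text{ in the left lane}.$$

\begin{lemma}\label{differential}
These points span a direct summand of the complex of Theorem \ref{pairing}. On each run,
$$\partial s_i=Xp_i+Yq_i,\qquad\partial p_i=Yc_i,\qquad\partial q_i=Xc_i,\qquad\partial d_i=0.$$
Here $c_i=d_{i-1}+Xd_i$, with one exception: if $\rho$ ends at a turn, where a run $\rho'$ starts, then $c_\ell=d_{\ell-1}+p_1'$.
\end{lemma}

\begin{proof}
By the rotational symmetry, it is enough to find the bigons that miss $w$. These lift to the universal cover of the complement of the points $w$. The vertical lines through the points $w$ cut this cover into strips, whose adjacency graph is a tree. Two adjacent strips share an interval centered at an integer height.

Fix a lift of $\beta$. The description in Section \ref{beta} shows that it visits exactly the following strips, where $h$ ranges over $\Z$.
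\begin{itemize}
\item A strip $R$, in which it meets the right lane at all the points $q$ and $d$.
\item A strip $L_h$, adjacent to $R$ at height $h$, in which it meets the left lane at the point $d$ near height $h$ and at the point $p$ of row $h-\frac12$.
\item A strip $R_h$, adjacent to $L_h$ at height $h-1$, in which it meets the right lane at the points $p,s$ of row $h-\frac12$.
\item A strip $F_h$, adjacent to $L_h$ on the left at height $h$, in which it meets no run.
\item A strip $L_h'$, adjacent to $F_h$ at height $h-1$, in which it meets the left lane at the points $q,s$ of row $h-\frac12$.
\end{itemize}
One period of the lift passes through $F_h,L_h',F_h,L_h,R_h,L_h,R,L_{h-1},F_{h-1}$, in this order.

A lift of $\alpha$ follows a path in the tree without backtracking, so it is an embedded line. Suppose that it passes through $L_h,F_h,L_h'$ and meets our lift of $\beta$ in both $L_h$ and $L_h'$. Then its run in $F_h$ is a run of length one in column $-1$ that joins two turns, contrary to Lemma \ref{unit}. A lift that passes to the right of column $1$ never returns to a strip on the list. Hence no bigon joins our points to points on the runs belonging to columns $\pm1$, and our points span a direct summand.

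The same list shows that our points are distributed among the lifts of $\alpha$ in the following sequences.

\textbf{Case 1: The lift passes through $R$.} It does so along a run $\rho$ in the right lane, and contains $d_0,q_1,d_1,\dots,q_\ell,d_\ell$. If $\rho$ ends at a turn, the last point is replaced by the point $p_1$ of the next run. The lift meets nothing after that, since to meet $\beta$ in a strip $R_h$ the next run would need to have length one and end at a turn, contrary to Lemma \ref{unit}. If $\rho$ starts at a source, the sequence is preceded by the point $p_1'$ of the other run $\rho'$ starting there. If moreover $\rho'$ has length one and ends at a turn, where $\rho''$ starts, then $p_1'$ is preceded by $s_1'',p_1''$.

\textbf{Case 2: The lift meets $\beta$ in some $L_h$ and does not pass through $R$.} It contains the points $d_{i-1},p_i$ of a run in the left lane. If $i=\ell$ and this run ends at a turn, where $\rho'$ starts, they are followed by $p_1',s_1'$.

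\textbf{Case 3: The remaining lifts.} Each contains only $p_i,s_i$ on a run in the right lane, or only $s_i,q_i$ on a run in the left lane.

In every case, the points occur in the same order along the two embedded lines, up to reversal. So there is exactly one bigon between consecutive points. There are no others, because consecutive bigons lie on opposite sides of $\alpha$. By Figure \ref{betafig}, the bigons are
$$s_i\to p_i,\quad q_i\to d_{i-1},\quad q_i\to d_i,\quad q_\ell\to p_1'\qquad\text{for a run in the right lane},$$
$$s_i\to q_i,\quad p_i\to d_{i-1},\quad p_\ell\to p_1'\qquad\text{for a run in the left lane},$$
where the last one in each line occurs when the run ends at a turn. The bigon $q_i\to d_i$ covers $z_0$ and $z_1$ in the $i$-th row. Each of the others covers a single $z$. These are exactly the terms of the stated differential that involve $U$.
\end{proof}

A \emph{box} is a direct summand with basis $s,p,q,c$ and differential $\partial s=Xp+Yq$, $\partial p=Yc$, $\partial q=Xc$. We will split off boxes until a standard complex remains.

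\begin{proof}[Proof of Theorem \ref{rule}]
Note first that $p_1$ is a cycle on any run that starts at a turn. Indeed, on such a run $c_1=Xd_1$ by Lemma \ref{unit}, and $XY=0$. So every $c_i$ is a cycle.

\textbf{Step 1: Runs.} On a run of length $\ell\geq1$, replace $d_{i-1}$ by $c_i$ for $2\leq i\leq\ell$, and replace $q_1$ by $q=\sum_{i=1}^{\ell}X^{i-1}q_i$. Then $s_i,p_i,q_i,c_i$ span a box for each $i\geq2$, which we remove. Writing $s=s_1$ and $p=p_1$, we are left with
$$\partial s=Xp+Yq,\qquad\partial p=Y(d_0+e),\qquad\partial q=X(d_0+e),$$
where
$$e=\begin{cases}X^\ell d_\ell&\text{if the run ends at a sink}\\X^{\ell-1}p'&\text{if it ends at a turn, where $\rho'$ starts}\\0&\text{if it is unstable and leaves column $0$}\,.\end{cases}$$
If the run is unstable and enters column $0$, then $s,p,q,d_0+e$ span one more box, which we remove.

Call a run \emph{exceptional} if it starts at a source, has length one and ends at a turn. For every other remaining run $Ye=0$, and $Xe$ is one of $X^{\ell+1}d_\ell$, $X^\ell p'$ and $0$. Thus a run starting at a turn contributes
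\begin{equation}\label{turnpiece}
\partial s=Xp+Yq,\qquad\partial p=0,\qquad\partial q=Xe.
\end{equation}

\textbf{Step 2: Sources.} Let $\rho$ and $\rho'$ be the runs in the right and left lanes that start at a source. Put $\hat s=s+s'$, $\hat p=p+q'$ and $\hat q=q+p'$. Then $s',p',q',d_0+e'$ span a box, which we remove, and
\begin{equation}\label{sourcepiece}
\partial\hat s=U\hat p+V\hat q,\qquad\partial\hat p=V(e+e'),\qquad\partial\hat q=U(e+e').
\end{equation}
If neither run is exceptional, then $\partial\hat p=Ve'$ and $\partial\hat q=Ue$.

Suppose for the moment that there are no exceptional runs. Each sink now contributes one generator. By \eqref{turnpiece} and \eqref{sourcepiece}, each turn and each source contributes three generators, with arrows of length one from the middle generator to the outer two. Read in either direction, these spell $1,-1$. Consecutive contributions are joined by the arrows $Xe$. Such an arrow has the direction of the original one, and it has length $\ell+1$ if it points into a sink and $\ell$ if it points into a turn. The unstable runs contribute no such arrow. This is the standard complex described by steps 1, 2 and 4 of the theorem.

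\textbf{Step 3: Short sources.} A source is short exactly when one of its runs is exceptional. By symmetry, suppose that the chosen run is $\rho$. Then $e=p''$, where $\rho''$ is the next run and $\partial s''=Vp''+Uq''$. The only arrows into $p''$ come from $\hat p$, $\hat q$ and $s''$, and there are none into $s''$. Replace $p''$ by $e+e'$ and $s''$ by $s''+\hat p$. Then $\hat s,\hat p,\hat q,e+e'$ span a box, which we remove, and
$$\partial(s''+\hat p)=Ve'+Uq''.$$
So the arrow $Ve'$ now starts at the middle generator of the turn. We have deleted the pair at the source, the letter of $\rho$, and the letter between $p''$ and $s''$. This holds whether or not $\rho'$ is exceptional. Since only one run enters each turn, the changes at different short sources do not interfere.

We have found the stated standard complex as a direct summand of a model for $\CFK_\cR(Q_t(K))$. The result follows from Theorem \ref{DHSTthm}.
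\end{proof}

\begin{remark}
The invariant $\tau$ is the sum of the horizontal letters, so Theorem \ref{rule} recovers the winding number one case of the formula in \cite[Theorem 1.6]{Bodish}:
\begin{equation}\label{tau}
\tau(Q_t(K))=\begin{cases}\tau(K)& t\geq2\tau(K)\text{ and }\epsilon(K)\neq-1\\ \tau(K)+1&\text{otherwise}\,.\end{cases}
\end{equation}
When $\epsilon(K)=0$ and $t>0$ we get $\epsilon(Q_t(K))=0$, whereas the proof of that theorem records the value $1$. In winding number one, the arrow of length two into the surviving generator is removed by Step 1. The theorems stated in \cite{Bodish} are not affected by this.
\end{remark}

\section{Truncation and Concordance Homomorphisms}

In this section we construct the homomorphisms that detect the filtration. The $\varphi_j$ count letters in the whole word, but it is the beginning of the word that the Mazur pattern constrains. We therefore cut the word at its first long horizontal letter. The kernel of this operation is a term of the filtration of $\fC$ by $|a_1|$, which is part of the order structure studied in \cite{Hom,HHN}.

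\begin{definition}
For $k\geq1$, let $\tr_k(\ba)$ be the part of $\ba$ before its first horizontal letter of length greater than $k$. If there is no such letter, let $\tr_k(\ba)=\ba$.
\end{definition}

\begin{lemma}\label{truncation}
The map $\tr_k\colon\fC\to\fC$ is a homomorphism.
\end{lemma}

\begin{proof}
Call a homogeneous chain map $C/U^{k+1}\to C'/U^{k+1}$ \emph{$k$-local} if it induces an isomorphism on $H_*(C/U)$ modulo torsion. Write $C\sim_kC'$ if there are $k$-local maps in both directions. This equivalence relation is implied by local equivalence and is compatible with tensor products. Modulo $U^{k+1}$, the complex $C(\tr_k\ba)$ is a direct summand of $C(\ba)$ containing $x_0$, so $C(\ba)\sim_kC(\tr_k\ba)$. Therefore
$$C(\tr_k(\ba+\bb))\sim_kC(\tr_k\ba)\otimes C(\tr_k\bb).$$
For both of these complexes, $U^k$ annihilates the torsion in the homology modulo $V$. It is enough to show that a $k$-local map between two complexes $C,C'$ with this property gives a local map.

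An $\cR$-linear map $C\to C'$ is a pair of matrices $f_U$ over $\F[U]$ and $f_V$ over $\F[V]$ with the same constant term. It is a chain map exactly when both matrices are chain maps. Lift the $k$-local map to a homogeneous pair. Then $f_V$ is a chain map and $Df_U=U^{k+1}E$ for some $E$, where $D$ is the differential of the free complex $\mathrm{Hom}_{\F[U]}(C/V,C'/V)$. Thus $E$ is a cycle whose class is torsion. By the K\"unneth formula, $U^k$ annihilates the torsion in the homology of this complex, so $U^kE=DH$ for a homogeneous $H$. Now $f_U+UH$ is a chain map with the same constant term as $f_U$, and the pair $(f_U+UH,f_V)$ is a local map.
\end{proof}

Exchanging $U$ and $V$ commutes with tensor products and direct sums. By Theorem \ref{DHSTthm}, it induces the automorphism $\ba\mapsto\overline{\ba}=(-a_m,\dots,-a_1)$ of $\fC$. So $v_j(\ba)=\varphi_j(\overline{\ba})$ is a homomorphism. It counts the vertical letters $-j$ with sign $+1$, and the vertical letters $j$ with sign $-1$.

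\begin{definition}
For $l\geq1$, and for $n\geq1$ and $M\geq n+2$, define homomorphisms $\fC\to\Z$ by
$$\chi_l(\ba)=\varphi_l\big(\overline{\tr_1\ba}\big)-\varphi_l\big(\tr_l(\overline{\tr_1\ba})\big),\qquad\theta_{n,M}(\ba)=v_M(\tr_{n+1}\ba)-v_M(\tr_1\ba).$$
\end{definition}

Thus $\chi_l(\ba)$ is the signed count of the vertical letters of length $l$ in $\tr_1\ba$ that are followed, somewhere in $\tr_1\ba$, by a longer vertical letter. Similarly, $\theta_{n,M}(\ba)$ is the signed count of the vertical letters of length $M$ that lie in $\tr_{n+1}\ba$ but not in $\tr_1\ba$. For fixed $n$, only finitely many of these counts are non-zero on a given word. We obtain homomorphisms
$$\Theta_0=(\chi_l)_{l\geq1}\colon\cC\to\bigoplus_{l\geq1}\Z,\qquad\Theta_n=(\theta_{n,M})_{M\geq n+2}\colon\cC\to\bigoplus_{M\geq n+2}\Z.$$
We write $\mathbf e_l$ and $\mathbf e_M$ for the standard basis vectors.

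\section{The Mazur Filtration}

In this section we prove Theorems \ref{main}, \ref{topslice} and \ref{intersection}. We first determine how the word of an iterated satellite can begin, and then evaluate the maps $\Theta_n$ on examples.

\subsection{Initial Segments of Iterated Satellites}

With $t$ fixed, call a knot $J$ \emph{high} if $t<2\tau(J)$, and \emph{low} otherwise. By \eqref{tau}, if $J$ is high then $Q_t(J)$ is high, and if $J$ is low with $\epsilon(J)\neq-1$ then $Q_t(J)$ is low.

\begin{lemma}\label{types}
Let $K$ be any knot, $n\geq1$ and $J=Q_t^n(K)$. Then one of the following holds.
\begin{enumerate}
\item[(A)] $J$ is low, and $\ba(J)$ is empty or begins with a letter $c\geq n+1$.
\item[(B)] $J$ is high, and $\ba(J)=(1,-b,c,\dots)$ with $b\geq n$ and $c\geq n+1$.
\item[(C)] $J$ is low or $n=1$, and $\ba(J)=(n,-1,-c,\dots)$ with $c\geq n+1$.
\item[(D)] $J$ is high, and $\ba(J)=(1,-b,d,-1,-c,\dots)$ with $b,d\geq\max(1,n-1)$ and $c\geq n+1$.
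\end{enumerate}
In (C) and (D), either the letter $-c$ points into a sink, or $J$ is high and $-c$ stands for the final letter $-\infty$ of the extended word.
\end{lemma}

\begin{proof}
We begin with $n=1$. Write $\ba(K)=(a_1,\dots,a_m)$ and apply Theorem \ref{rule}.

We use the following observation twice. Suppose that $a_i<0$ is a finite letter, and that $i=1$ or $a_{i-1}<0$. By Lemma \ref{unit}, either $a_i$ points into a sink, or $|a_i|\geq2$ and it points into a turn. In the first case it is lengthened and is still followed by a positive letter. In the second case it is followed by an inserted pair, from which nothing is deleted. Either way it becomes a letter $-c$, with $c\geq2$, that points into a sink.

\textbf{Case 0: $\ba(K)$ is empty.} If $K$ is low, then $x_0$ is a sink and the new word is empty, which is (A). If $K$ is high, then $x_0$ is a source and the new word is $(1,-1)$, which is (C) with $c=\infty$.

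\textbf{Case 1: $a_1<0$.} The corner $x_0$ is a source or a turn, and nothing is deleted there. By the observation the new word is $(1,-1,-c,\dots)$, which is (C).

\textbf{Case 2: $a_1>0$ and $K$ is low.} The corner $x_0$ is a sink, so the new word begins with $a_1+1$. This is (A).

\textbf{Case 3: $a_1\geq2$ and $K$ is high.} The corner $x_0$ is a turn, and the new word is $(1,-1,a_1,\dots)$. This is (B).

\textbf{Case 4: $a_1=1$ and $K$ is high.} By Lemma \ref{unit}, $a_2=-b$ with $b\geq1$. So $x_1$ is a short source, and we choose to delete $a_1$. Only the letter $1$ remains in front of $a_2$. If $x_2$ is a sink, the new word is $(1,-(b+1),a_3+1,\dots)$, which is (B). If $x_2$ is a turn, the new word is $(1,-b,1,-1,-c,\dots)$, where either $a_3=-\infty$ or the observation applies to $a_3$. This is (D).

For the inductive step, Theorem \ref{rule} transforms the initial segments as follows:
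$$\begin{array}{lrcl}
\text{(A)}&(c,\dots)&\mapsto&(c+1,\dots)\\
\text{(B)}&(1,-b,c,\dots)&\mapsto&(1,-(b+1),c+1,\dots)\\
\text{(C), low}&(n,-1,-c,\dots)&\mapsto&(n+1,-1,-(c+1),\dots)\\
\text{(C), high}&(1,-1,-c,\dots)&\mapsto&(1,-1,1,-1,-(c+1),\dots)\\
\text{(D)}&(1,-b,d,-1,-c,\dots)&\mapsto&(1,-(b+1),d+1,-1,-(c+1),\dots).
\end{array}$$
In the last four lines $x_1$ is a short source, and in the last line so is $x_3$. The empty word of a low knot stays empty, and sinks stay sinks. In every line $\epsilon(J)\neq-1$, so being high or low is preserved. The fourth line occurs only for $n=1$ and produces (D) for $n=2$. Each other line produces its own type for $n+1$.
\end{proof}

\begin{lemma}\label{vanishing}
For every $n\geq0$, the homomorphism $\Theta_n$ vanishes on $\gen{Q_t^{n+1}(\cC)}$.
\end{lemma}

\begin{proof}
Let $\ba=\ba(Q_t^{n+1}(K))$. By Lemma \ref{types}, $\tr_{n+1}\ba$ is empty or has one of the forms
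$$(1,-b),\qquad(d,-1),\qquad(1,-b,d,-1).$$
In none of these is a vertical letter followed by a longer one, which proves the case $n=0$. A vertical letter of length at least two can only be the letter $-b$, and this letter lies in $\tr_1\ba$. This proves the case $n\geq1$.
\end{proof}

\subsection{The Graded Groups}

We will follow individual letters through Theorem \ref{rule}. At each application, a surviving letter keeps its sign, stays horizontal or vertical, and grows in length by at most one. Only letters of length one are created or deleted. A letter that points into a sink survives, grows by exactly one, and still points into a sink.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{vanishing}, $\Theta_n$ is defined on $\gen{Q_t^n(\cC)}/\gen{Q_t^{n+1}(\cC)}$. It is enough to show that it takes the given knots bijectively to a basis of its target, since they then define a splitting.

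\textbf{Case $n=0$.} Let $r=l+1\geq2$. The semigroup generated by $2r+1$ and $3r+1$ begins
$$0,\quad2r+1,\quad3r+1,\quad4r+2,\quad5r+2,\quad6r+2,\quad6r+3.$$
The first two consecutive elements are $6r+2$ and $6r+3$. Therefore
\begin{equation}\label{torusword}
\tr_1\ba(T_{2r+1,3r+1})=(1,-2r,\,1,-(r-1),\,1,-r,\,1,-(r-1),\,1,-(r-1)).
\end{equation}
The only vertical letter that is followed by a longer one is the first $-(r-1)$. Hence $\Theta_0(T_{2l+3,3l+4})=\mathbf e_l$.

\textbf{Case $n\geq1$.} For $N\geq2$, the word of $-T_{N+1,N+2}$ begins $(-1,N,-2,N-1)$, and these letters all point into sinks. In $\ba=\ba(Q_t^n(-T_{N+1,N+2}))$, the first three have become $-(n+1)$, $N+n$ and $-(n+2)$. Every other letter in front of $-(n+2)$ was created along the way, so has length at most $n$. Thus $\tr_{n+1}\ba$ ends just before $-(n+2)$, while $\tr_1\ba$ ends before $-(n+1)$. The only vertical letter of length at least $n+2$ in between is $N+n$. Hence $\Theta_n(Q_t^n(-T_{N+1,N+2}))=-\mathbf e_{N+n}$.
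\end{proof}

\begin{proof}[Proof of Corollary \ref{T57}]
The homomorphism $\chi_1$ vanishes on $Q_t(K)$ for all $t$ and $K$, and $\chi_1(T_{5,7})=1$.
\end{proof}

For topologically slice examples we use cables of a Whitehead double, following Hom \cite{Hom}.

\begin{proof}[Proof of Theorem \ref{topslice}]
Subgroups of free abelian groups are free. So by Lemma \ref{vanishing}, it is enough to show that $\Theta_n(\gen{Q^n(\cT)})$ has infinite rank. This holds as soon as infinitely many coordinates of $\Theta_n$ are not identically zero on $Q^n(\cT)$.

Let $D$ be the untwisted positive Whitehead double of $T_{2,3}$, which is topologically slice \cite{FQ}. For $r\geq2$, put $(p,q)=(2r+1,3r+1)$ and
$$J_r=D_{p,q}\,\#\,{-T_{p,q}}\in\cT.$$
By \cite{Hom}, we have $\ba(D)=\ba(T_{2,3})$, and the word of a satellite depends only on the pattern and the word of the companion. So $D_{p,q}$ has the same word as the $(p,q)$-cable of $T_{2,3}$, which is an L-space knot since $q>p$ \cite{Hedden}. By the cabling formula for the Alexander polynomial, the set $S$ of this cable is
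$$\{ip+jq:\ i\in\{0,2,3,\dots\},\ 0\leq j<p\}=\{0,\ 3r+1,\ 4r+2,\ 6r+2,\ 6r+3,\ \dots\}.$$
Therefore
\begin{equation}\label{cableword}
\tr_1\ba(D_{p,q})=(1,-3r,\,1,-r,\,1,-(2r-1)).
\end{equation}
Together with \eqref{torusword} this gives $\Theta_0(J_r)=\mathbf e_r-\mathbf e_{r-1}$, which settles the case $n=0$.

Now let $r>n\geq1$. The set $S$ contains every multiple of $p$ from $2p$ on. So $\ba(D_{p,q})$ has one vertical letter of length $3r$, and its other vertical letters have length at most $2r$. All the vertical letters of $\ba(T_{p,q})$ have length at most $2r$. Let $C=C(\ba(D_{p,q}))\otimes C(-\ba(T_{p,q}))$. By the K\"unneth formula, $H_*(C/U)$ has exactly one summand $\F[V]/V^j$ with $j>2r$, and it has $j=3r$. Since $C(\ba(J_r))$ is a summand of $C$ up to homotopy, $\ba(J_r)$ has at most one vertical letter of length greater than $2r$. By \eqref{torusword}, \eqref{cableword} and Lemma \ref{truncation}, $v_{3r}(\tr_1\ba(J_r))=1$. So there is such a letter, say $\lambda$, and it lies in $\tr_1\ba(J_r)$. In particular $a_1=\pm1$. Replacing $J_r$ by $-J_r$ if necessary, we may assume that $a_1=-1$. By Lemma \ref{unit}, this letter points into a sink.

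In $\ba=\ba(Q^n(J_r))$, the letter $\lambda$ has some length $M\geq3r$, and every other vertical letter has length at most $2r+n<3r$. The horizontal letters in front of $\lambda$ have length at most $n+1$, and the one coming from $a_1$ has length exactly $n+1$. So $\lambda$ lies in $\tr_{n+1}\ba$ but not in $\tr_1\ba$, and $\theta_{n,M}(Q^n(J_r))=\pm1$. Letting $r\to\infty$ finishes the proof.
\end{proof}

\subsection{The Intersection of the Filtration}

\begin{proof}[Proof of Theorem \ref{intersection}]
Suppose that $K\in\gen{Q_t^n(\cC)}$ is a non-trivial knot and that $n\geq2g(K)+2$. We show that $\epsilon(K)=0$. An arrow of length $\ell$ joins generators whose Alexander gradings differ by $\ell$. So every letter of $\ba(K)$ has length at most $2g(K)\leq n-2$, and $\tr_{n-2}\ba(K)=\ba(K)$.

By Lemma \ref{types}, for any knot $K'$ the word $\tr_{n-2}\ba(Q_t^n(K'))$ is either empty or equal to $(1,-b)$ with $b\geq n-1$. Lemma \ref{truncation} therefore gives a finite sum
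$$\ba(K)=\sum_{b\geq n-1}k_b\cdot(1,-b)$$
in $\fC$, with $k_b\in\Z$. Applying $v_b$, we find $k_b=v_b(\ba(K))$. This is zero, since $\ba(K)$ has no letter of length $b$. Hence $\ba(K)$ is empty and $\epsilon(K)=0$.
\end{proof}

\end{document}
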